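# An Asymptotically Optimal Variant of the Erdős–Sós Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Havet, Reed, Stein and Wood conjectured that maximum degree at least $m$ and minimum degree at least $\lfloor 2m/3\rfloor$ force every tree with $m$ edges. They proved this with $(1-\gamma)m$ in place of $\lfloor 2m/3\rfloor$, for a tiny $\gamma>0$. We show that minimum degree $2m/3+o(m)$ suffices. The constant $2/3$ is best possible, the bound on the maximum degree is exact, and neither the tree nor the host graph is otherwise restricted.

## 1 Introduction

A greedy embedding finds every tree with $m$ edges in a graph of minimum degree $m$. Erdős and Sós conjectured that average degree above $m-1$ is enough. This was proved in 2026 by GPT-6 Astra; see [12, 13]. Havet, Reed, Stein and Wood [4] proposed a variant in which just one vertex needs to have large degree.

**Conjecture 1.1.** *Every graph of maximum degree at least $m$ and minimum degree at least $\lfloor 2m/3\rfloor$ contains every tree with $m$ edges.*

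The minimum degree cannot be lowered: two cliques $K_{2k}$ sharing a vertex contain no tree that has three branches of $k$ vertices at a common vertex. It is shown in [4] that the conjecture holds if the maximum degree is enormous, and also if the minimum degree is at least $(1-\gamma)m$ for some very small $\gamma>0$. Hyde and Reed [6] strengthened the first of these results.

The other results we know of restrict the tree or the host. Reed and Stein [11] settled the case of hosts with $m+1$ vertices, for large $m$. Besomi, Pavez-Signé and Stein [2] proved an approximate version for dense hosts and trees of bounded degree. Pokrovskiy, Versteegen and Williams [10] proved the conjecture for large trees of bounded degree. Davoodi, Piguet, Řada and Sanhueza-Matamala [3] embed arbitrary trees, but in dense hosts with linearly many vertices of large degree.

We show that for large $m$, every $\gamma<1/3$ is admissible in the theorem of [4].

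**Theorem 1.2.** *For every $\varepsilon>0$ there is $m_0$ such that, for $m\ge m_0$, every graph of maximum degree at least $m$ and minimum degree at least $(\frac23+\varepsilon)m$ contains every tree with $m$ edges.*

This falls short of Conjecture 1.1 by the term $\varepsilon m$. Several steps of our proof are tight at $2m/3$, and we have not been able to remove this term.

Here is the main idea. A greedy embedding stops at a vertex whose neighbourhood has been used up. If we knew this neighbourhood beforehand, it would suffice to put a third of the tree outside it. We show by duality that in a fractional model we need not know it. Once a few vertices of the tree are placed, it is enough that for *each* set of about $2m/3$ vertices, *some* arrangement of the rest puts a third of the tree outside that set. Most of the work lies in placing those few vertices.

Embedding part of the tree outside a neighbourhood is an idea from [4]. The division of a tree into seeds and shrubs goes back to [1, 5], and our fractional routings are related to the skew-matchings of [3]. Our reduction to dense hosts plays the role that Pokrovskiy's hyperstability theorem [9] plays for trees of bounded degree. The start of Lemma 4.16 resembles Freiman's argument for sets of doubling below $3/2$.

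Besides the regularity method [8], we use three results.

**Theorem 1.3** (see [12, 13]). *A graph of average degree above $m-1$ contains every tree with $m$ edges.*

**Theorem 1.4** [11]. *For large $n$, a graph on $n+1$ vertices with a universal vertex and minimum degree at least $\lfloor 2n/3\rfloor$ contains every tree with $n$ edges.*

**Theorem 1.5** [7]. *Given $c>0$ and $\Delta$, for large $n$, an $n$-vertex graph of minimum degree at least $(\frac12+c)n$ contains every $n$-vertex tree of maximum degree at most $\Delta$.*

Section 2 collects facts about trees, Section 3 bounds the maximum degree of a counterexample, and Section 4 proves Theorem 1.2.

## 2 Some Facts about Trees

A *branch* at a vertex $z$ of a tree $T$ is a component of $T-z$. We call $z$ a *centroid* if no branch has more than $|T|/2$ vertices.

**Lemma 2.1.** *Let $z$ be a centroid of a tree with $m\ge3$ edges. Let $1\le n_1\le n_2$ be integers with $n_1+n_2\ge\max\{\deg z,m/3\}$. Suppose that $\deg z\le m/3$ or $n_2\ge m/3$, and that the $n_1$ largest branches cover at least $m/3$ vertices. Then the branches split into two families, with at most $n_1$ and at most $n_2$ members, each covering between $m/3$ and $2m/3$ vertices.*

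**Proof.** Put $k=\max\{0,\deg z-n_2\}\le(\deg z)/2$. The first family may have between $k$ and $n_1$ members. The $k$ smallest branches cover at most $m/2$ vertices. If no branch has more than $m/3$ vertices, pass from these to the $n_1$ largest by adding or exchanging one branch at a time. Some family on the way is suitable.

Otherwise take the largest branch, together with the $k-1$ smallest if $k\ge2$. In the latter case $n_2\ge m/6$ branches remain. They cover at least $m/3$ vertices unless $n_2<m/3$ and one of them is a single vertex. But then the $k-1$ smallest are single vertices and $k\le m/6$, so our family covers at most $2m/3$ vertices. ∎

If $T$ has colour classes $X,Y$ with $|X|\le|Y|$, the *discrepancy* of $F\subseteq V(T)$ is $|F\cap Y|-|F\cap X|$.

**Lemma 2.2.** *Let $T$ have $n$ vertices and discrepancy $D$. There is a vertex, called a balance point, at which every family of branches of total discrepancy at least $D/2-n/6$ has a subfamily whose discrepancy is within $n/6$ of $D/2$.*

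**Proof.** Direct each edge towards its side of discrepancy above $D/2$, if there is one, and take a vertex with no outgoing edge. If some member of the family has discrepancy at least $D/2-n/6$, take it. Otherwise add members of positive discrepancy one at a time; each adds less than $n/3$. ∎

**Lemma 2.3.** *Let $\kappa>0$ and $\omega_1>\omega_2>\dots>0$. For large $m$, every tree with $m$ edges has a subtree missing at most $\kappa m$ vertices in which, for some $i\le 2/\kappa+1$, all degrees are at least $\omega_im$ or at most $2\omega_{i+1}m$.*

**Proof.** Root the tree. Given $i$, at each vertex of degree strictly between $2\omega_{i+1}m$ and $\omega_im$, delete all child subtrees with at most $1/\omega_{i+1}$ vertices. A deleted vertex determines $i$, through the degree of its nearest ancestor of degree above $\sqrt m$. So the deleted sets are disjoint, and one of them is small. ∎

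**Lemma 2.4.** *Let $T$ have at most $m$ edges, let $\beta>0$, and let $W_0\subseteq V(T)$. There is $W\supseteq W_0$ of size $O(|W_0|+1/\beta)$ such that each component of $T-W$ has at most $\beta m$ vertices and at most two neighbours in $W$. If a component has two (we call it a link), they are at even distance at least $6$, lie outside $W_0$, and touch no other link, and the components touching them have at most $\beta m$ vertices in total.*

**Proof.** Choose $O(1/\beta)$ vertices whose removal leaves components of size at most $\beta m$. Add $W_0$, and then the branching vertices of the subtree spanned by the chosen vertices. For each component with two chosen neighbours, consider the path joining them. If it has at most ten inner vertices, add them all. Otherwise add the first inner vertex and, according to parity, the last one or two. ∎

## 3 Vertices of Very Large Degree

From now on $0<\varepsilon<1/100$, $m$ is large, and $\delta=(\frac23+\varepsilon)m$. We let $T$ be a tree with $m$ edges and $G$ a graph of minimum degree at least $\delta$ that does not contain $T$. We omit immaterial roundings.

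For $U\subseteq V(G)$, let $\Gamma_\theta(U)$ consist of $U$ and all vertices with at least $\theta m$ neighbours in $U$. For $0<\nu\le\varepsilon$, obtain $\mathrm{cl}_\nu(U)$ from $U$ by repeatedly adding vertices with at least $\delta-\nu m$ neighbours in the current set. Each vertex outside $\mathrm{cl}_\nu(U)$ has more than $\nu m$ neighbours outside it. Each addition creates at least $2m/3$ edges, so Theorem 1.3 gives $|\mathrm{cl}_\nu(U)|\le4|U|$.

**Lemma 3.1.** *Given $\theta,\nu,L,L'$ there is $r$ as follows. Suppose $|\Gamma_\theta(D)|\le L'(|D|+m)$ whenever $|D|\le m^2$. Let $|U|\le Lm$, let $p$ be a vertex, and let $F$ be a rooted forest with at most $\delta-(\theta+3\nu)m$ vertices. Then every injective placement of the roots outside $\Gamma_\theta^r(U)\cup\{p\}$ extends to an embedding of $F$ in $G-U-p$.*

**Proof.** Let $|D|=O(m)$ and $|W|\le|F|+1$. Cut the sequence of vertices added in forming $\mathrm{cl}_\nu(D\cup W)$ into blocks of size $\nu m$. Each added vertex has at least $\theta m$ neighbours in $D$ and the earlier blocks. So the closure lies in $\Gamma_\theta^j(D)\cup W$, with $j$ bounded in terms of $|D|/m$ and $\nu$. Hence every vertex outside $D^+:=\Gamma_\theta^{j+1}(D)$ has more than $\nu m$ neighbours outside the closure.

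Suppose the part of $F$ embedded so far avoids $D^+$, and let $W$ be its image together with $p$. We can then embed $\nu m$ further vertices outside $\mathrm{cl}_\nu(D\cup W)$. Apply this to the first $\lceil1/\nu\rceil$ of the sets $U,U^+,U^{++},\dots$ in reverse order. ∎

**Lemma 3.2.** *There is $K=K(\varepsilon)$ such that $\Delta(G)\le Km$.*

**Proof.** Suppose $u$ has larger degree. After deleting edges, we may assume that every edge not at $u$ has an end of degree $\lceil\delta\rceil$. Put $\theta=\frac13+\frac\varepsilon2$. We claim that the hypothesis of Lemma 3.1 holds for a large $L'=L'(\varepsilon)$.

If not, there are $D$ and a set $I$ of $L'(|D|+m)/2$ vertices outside $D\cup\{u\}$, each with $\theta m$ neighbours in $D$. At most $4|D|$ of them have degree above $\lceil\delta\rceil$, since their neighbours other than $u$ have degree below $m$. Discard these, and keep each of the others with probability $\varepsilon/4$. By Chernoff's bound we obtain a set $I'$, with $|I'|>3|D|/\varepsilon$, in which every vertex of degree below $m$ has at most $\varepsilon m/2$ neighbours.

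Repeatedly delete vertices of $D$ with fewer than $m$ neighbours in $I'$, and vertices of $I'$ with fewer than $m/3+1$ neighbours in $D$. Counting edges shows that something remains. In it we embed a subtree of $T$ on $2\lceil m/3\rceil$ vertices, with its larger class in $I'$. From now on, a vertex of degree below $m$ never has more than $2m/3+\varepsilon m/2$ used neighbours. So we can finish greedily, which proves the claim.

Choose $z\in V(T)$ with one branch of at most $2m/3$ vertices and all others of at most $m/3+1$ (see [4]). Put $z$ on $u$ and embed the first branch greedily. Embed the others one by one using Lemma 3.1, with $\nu=\varepsilon/7$ and $U$ the set used so far. If $K$ is large, $u$ always has a neighbour outside $\Gamma_\theta^r(U)$. ∎

## 4 The Proof of Theorem 1.2

Suppose that $G$ has a vertex $v$ of degree at least $m$, and fix a set $A$ of $m$ neighbours of $v$. No vertex of $T$ is adjacent to $m/3$ leaves, for otherwise we could put it on $v$ and embed those leaves last. In particular $\Delta(T)<2m/3$. We choose constants
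$$\kappa\ll\eta\ll\eta'\ll\eta''\ll\zeta\ll\zeta_0\ll\varepsilon,$$
and later a still smaller $\gamma$. Call $T$ *bushy* if the $\lfloor\gamma m\rfloor$ largest branches at a centroid cover fewer than $m/3$ vertices. These branches then form the *trunk*. The other branches are *small*, and have at most $1/\gamma$ vertices each.

Subsection 4.1 treats the one situation in which there is no room to spare. Subsections 4.2 and 4.3 replace $G$ by a finite weighted model. Subsection 4.4 proves the duality criterion, and Subsections 4.5–4.8 use it to place $T$ in the model.

### 4.1 Closed Neighbourhoods

Call $A$ *closed* if there is a set $B$ of at most $(1+\zeta_0)m$ vertices such that all but $\zeta_0m$ vertices of $A$ have at most $\zeta_0m$ neighbours outside $B$, and all but $\zeta_0m$ vertices of $B$ have at most $\zeta_0m$ neighbours outside $A$.

**Lemma 4.1.** *$A$ is not closed.*

**Proof.** Suppose it is, and let $A_1\subseteq A$ and $B_1\subseteq B-v$ consist of the non-exceptional vertices. If these sets meet, each vertex of $A_1\cap B_1$ has at most $5\zeta_0m$ neighbours outside this intersection. So the intersection has over $2m/3$ vertices, and each vertex of $A_1$ has $m/3$ neighbours in it. Counting edges gives $|A_1\setminus B_1|\le15\zeta_0m$, and we replace both sets by their intersection.

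Put $\lambda=16\zeta_0$ and $\xi=2\sqrt\lambda$. Now $A_1,B_1$ are equal or disjoint, $|A_1|\ge(1-\lambda)m$, $|B_1|\le(1+\lambda)m$, and each vertex of either set has at most $\lambda m$ neighbours outside the other.

Enlarge them to $H_A,H_B$ by repeatedly adding to one set a vertex with $2\xi m$ neighbours in the other. While fewer than $\xi m$ vertices have been added, each new one has $\xi m$ neighbours in the original set. Counting edges shows that fewer than $\xi m$ are ever added. Every vertex outside one of $H_A,H_B$ has at least $\delta-2\xi m$ neighbours outside the other.

Let $A_0\supseteq A_1$ be the set of vertices of $A$ with at least $(\frac23+\frac\varepsilon2)m$ neighbours in $B_1$, and let $k=|A\setminus A_0|\le\lambda m$. Each vertex of $A\setminus A_0$ has $\varepsilon m/3$ neighbours outside $H_B$. Call it a *gate* if it lies in $H_A$. A gate has at least $\xi m$ neighbours in each of $B_1$ and $V(G)\setminus H_B$, and over $2m/3$ in their union.

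**Case 1:** $A_1=B_1$, so that $H_A=H_B=:H$. Let $z$ be a centroid.

If $T$ is bushy, put $z$ on $v$. Take at most $k$ small branches covering between $k$ and $k+1/\gamma$ vertices. Embed them with their roots in $A\setminus A_0$ and their other vertices outside $H\cup A$. Embed the trunk greedily in $A_0$. The unused part of $A_0$ has minimum degree at least $\frac12+\frac\varepsilon2$ times its size, so it holds the remaining branches by Theorem 1.5.

So let $T$ not be bushy. If there is a gate, put $z$ on it, split the branches by Lemma 2.1, and embed one family in $A_1$ and the other outside $H$. Otherwise $A\setminus A_0$ lies outside $H$, and $k\ge1$ by Theorem 1.4. If some branch has at least $m/3$ vertices, put $z$ on $v$, that branch outside $H$, and the rest in $A_1$.

If no branch is this large, set aside a minimal family of branches covering at least $k-1$ vertices. Theorem 1.4 embeds the other branches in $A_0\cup\{v\}$. Also set aside the branch that uses $v$, if any, and put $z$ on $v$. At most $k$ branches have been set aside, covering at most $2m/3+k$ vertices. We root them in $A\setminus A_0$ and embed them outside $H$.

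**Case 2:** $A_1\cap B_1=\emptyset$. Let $X,Y$ be the colour classes of $T$, with $t=|X|\le|Y|$. If $t>m/3$, we embed $T$ greedily between $A_1$ and $B_1$. So let $t\le m/3$.

Suppose first that $k>t/2$. Put a centroid on a gate if there is one, and on $v$ otherwise. At most $t$ branches are not single vertices, and they cover over $2m/3$ vertices. So Lemma 2.1 lets us root one family in the pair $(A_1,B_1)$ and the other in the pair $(V(G)\setminus H_A,V(G)\setminus H_B)$. We embed each family greedily in its pair, keeping for the end those leaves in $Y$ that are not roots. This works because $t<2\lambda m$ and the two families put their vertices of $Y$ in disjoint sets.

Now let $k\le t/2$. Let $z\in X$ be adjacent to the largest number $a$ of leaves, and root $T$ at a vertex of $X$ with the most non-leaf neighbours. Working downwards, we embed $z$ on $v$ and the rest of $X$ in $B_1$. With each vertex we embed all its children in $A_0$, except that the leaves at $z$ go to the unused part of $A$ at the end. The root causes no difficulty.

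Consider a later vertex of $X$ with $a'$ children, of which $c$ are not leaves. Then $a'\le a+c$ and $c\le t/2-1$, and at most $t-1-c$ vertices of $X$ have been embedded. Put $s=t-1-k\ge c$. If the vertex is $z$, there is room for its $c$ non-leaf children. Otherwise the set $R$ of unused vertices of $A_0$ has size at least $a'+a+s$. Let $N$ be the set of unused neighbours in $B_1$ of the image of the parent. We need a vertex of $N$ with $a'$ neighbours in $R$.

If $a+t>m/3$, any vertex of $N$ will do, since it misses at most $(\frac13-\varepsilon+\lambda)m$ vertices of $A$. Otherwise note that each vertex of $R$ misses at most $q=(1-\varepsilon)m/3$ vertices of $B_1$. By averaging, it suffices that $(a+s)(|N|-q)\ge a'q$. For $t\le\varepsilon m$ this holds because $|N|\ge2q$. For $t>\varepsilon m$ we have $a+s\ge(1-\varepsilon)(a+t)$ and $|N|-q\ge m/3-t+c$, and it follows from
$$(a+t)(m/3-t+c)-(a+c)m/3=(t-c)(m/3-t-a)\ge0.\qquad∎$$

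### 4.2 Finding a Dense Subgraph

**Lemma 4.2.** *For $0<c<\varepsilon$ and any $L$ there are $0<\theta<\kappa$ and $r\ge1$ as follows. If $\gamma\le\min\{c,\kappa\}/2$, $T$ is not bushy and $|U|\le Lm$, then every vertex with at least $cm$ neighbours in $U$ has at most $\kappa m$ neighbours outside $\Gamma_\theta^r(U)$.*

**Proof.** By Lemma 3.2 we may use Lemma 3.1 with both parameters equal to $\nu=\varepsilon/4$. Let $r_1$ be its constant for sets of size $m$, and let $\theta$ be small. Put $U_0=U$ and $U_j'=\Gamma_\theta^{r_1}(U_j)$. Obtain $U_{j+1}$ from $U_j'$ by applying $\Gamma_\theta$ as often as Lemma 3.1 requires for $U_j'$. Take $\lceil2K/\varepsilon\rceil$ such steps.

Suppose $p$ violates the conclusion. For some $j$, it has at most $\varepsilon m/2$ neighbours in $U_{j+1}\setminus U_j$. By Lemma 2.1, split the branches at a centroid into a family $F$ with at most $|N(p)\cap U_j|-cm/2$ members and a family $F'$ with at most $|N(p)\setminus U_{j+1}|$ members. Put the centroid on $p$. Use Lemma 3.1 to embed $F'$, rooted in $N(p)\setminus U_{j+1}$, on a set $W$ that avoids $U_j'$.

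Let $P$ be the adjacency matrix of $G$ divided by $m$, and let $Q=(I+P)^{r_1}$. By induction on the exponent, $Q1_W\ge\nu^{r_1}$ on $\Gamma_\nu^{r_1}(W)$, and $Q1_{U_j}\le r_1\theta(1+K)^{r_1}$ outside $U_j'$. Since $Q$ is symmetric,
$$\nu^{r_1}\,|U_j\cap\Gamma_\nu^{r_1}(W)|\le\langle 1_W,Q1_{U_j}\rangle\le r_1\theta(1+K)^{r_1}m\le\nu^{r_1}cm/2.$$
So Lemma 3.1 embeds $F$ as well, rooted in $N(p)\cap U_j$ and avoiding $W$. ∎

By the local lemma, there is a set $Z\not\ni v$ in which every vertex has between $\kappa m/(2K)$ and $2\kappa m$ neighbours. Thus an embedding in $G-Z$ that omits pendant subtrees with at most $\kappa m/(2K)$ vertices in total can be completed inside $Z$. We now define sets $V_1\subseteq\dots\subseteq V_{25}$ of size $O(m)$, with $\Gamma_\kappa(V_i)\subseteq V_{i+1}$. The sets $V_1$ and $V_{i+1}\setminus V_i$ are called *levels*.

*If $T$ is not bushy*, start with a set $V_0$ of $\kappa m$ vertices of $A$. Obtain each $V_{i+1}$ from $V_i$ by Lemma 4.2, using $c=\kappa$ first and then the smallest $\theta$ so far. Then $V_1$ contains all but $\kappa m$ vertices of $A$. Every vertex of $V_i\setminus V_0$ has at least $cm$ neighbours in $V_i$, and so at most $\kappa m$ outside $V_{i+1}$. We fix $\gamma$ small enough for all these applications.

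*If $T$ is bushy*, put $V_0=\emptyset$, $V_1=A$ and $k=\lceil1/\gamma\rceil$. A *fan* is a copy in $G-Z-v$ of the complete $k$-ary tree of depth $k$. For $i<25$, choose a maximal family of fans rooted in level $i$, otherwise disjoint from $V_i$ and from each other, with at most $n_0=\lceil4Kk/\kappa\rceil$ at each root. A vertex with $n_0$ fans is *open*. Let $V_{i+1}$ be $\mathrm{cl}_\varepsilon$ of the union of $\Gamma_\kappa(V_i)$ and these fans. By maximality, a vertex of level $i$ that is not open has fewer than $k$ neighbours outside $V_{i+1}\cup Z\cup\{v\}$.

In either case, let $G^*$ have vertex set $V_{25}\setminus(V_0\cup Z\cup\{v\})$, and keep only the edges within a level or between consecutive levels. In the bushy case we also add, for each level, a new clique on $2m$ vertices (a *sink*) joined to the open vertices of that level. Below the last level, each vertex is open or has lost at most $7\kappa m$ neighbours.

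### 4.3 A Weighted Model

Apply the degree form of the regularity lemma to $G^*$, keeping the levels, $A$, the open vertices and the sinks separate. After discarding a few vertices and edges, every pair of clusters is regular, with density $\rho=0$ or $\alpha\le\rho\le1-\alpha$. Here $\alpha$ depends only on $\kappa$ and the bound on $|G^*|/m$. Two clusters are *adjacent* if $\rho>0$. From now on $A$ denotes the set of clusters inside $A\cap V_1$. We set $\rho(v,c)=1$ for $c\in A$, and $\rho(v,c)=0$ otherwise.

If $T$ is not bushy, apply Lemma 2.3 with $\kappa/(4K)$ to obtain a subtree $T'$. The sequence is chosen as follows. Given $\omega_i$, the regularity parameter is much smaller than $\alpha^{2/\omega_i}$, then $\beta$ is small in terms of the number of clusters, and finally $\omega_{i+1}\ll\beta$. Call a vertex *heavy* if its degree is at least $\omega_im$.

Apply Lemma 2.4 to $T'$, with $W_0$ consisting of the heavy vertices, a centroid and a balance point, and root $T'$ in $W_0$. The vertices of $W$ are *seeds*, and the components of $T'-W$ are *shrubs*. Each shrub belongs to the seed above it. In the model we treat the two seeds of a link as one *minor* seed.

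If $T$ is bushy, its centroid is the only seed, and the small branches are the shrubs.

The *odd* and *even* parts of a shrub consist of its vertices at odd and even distance from its seed. We measure all sizes in units of the number of vertices in shrubs (and the trunk). Thus the total *mass* of the tree is $1$, and the *weight* of $A$ satisfies $1-\eta\le|A|\le1+\eta$. Write $o_s$ and $e_s$ for the odd and even masses of a seed $s$.

Put $\deg(p,C)=\sum_{c\in C}\rho(p,c)|c|$, and let $N(C)$ be the set of clusters adjacent to $C$. Every cluster within distance $20$ of $A$ has degree at least $\frac23+\frac34\varepsilon$, and we shall need the degrees of no other clusters.

A *placement* gives each seed a *position*, which is a cluster or $v$, so that adjacent seeds have adjacent positions. At most one seed, which is not minor, is placed at $v$. We split the clusters into *cells*, so that a seed $s$ at position $p$ has a set $N(s)$ of cells containing a $\rho(p,c)$ fraction of each cluster $c$. Within each cluster these sets are independent, over all seeds and all their possible positions. Cells are adjacent if their clusters are, and we subdivide cells whenever convenient.

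A *route* for a shrub of $s$ is a walk $(a,b,c)$ of cells with $a\in N(s)$. It loads $a$ with the root, $b$ with the even part, and $c$ with the rest of the odd part. A placement is *feasible* if the shrubs can be fractionally assigned to routes so that each cell $c$ has load at most $|c|/(1+\eta)$. The *leaves* of a seed are its one-vertex shrubs, and the leaves of a seed at $v$ need not be routed.

In the bushy case the seed must not be placed at an open cluster or a sink, and we ask for more. The shrubs must fit in this way into the weight left by any *fixed load* that fills at most half of each cell and has total at most the mass of the trunk. If the seed $z$ is not at $v$, they must also fit after any set of weight $\eta$ is removed from $N(z)$.

**Lemma 4.3.** *No placement with $O(1/\eta)$ positions is feasible.*

**Proof.** We turn such a placement into an embedding. First let $T$ not be bushy. A seed at $v$ is embedded on $v$ and counts as heavy. Choose the images of the other $h\le2/\omega_i$ heavy seeds at random from their positions. By the counting lemma, adjacent heavy seeds get adjacent images with probability at least $\alpha^h/2$.

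Call a cluster *spoiled* if the neighbourhoods of these images do not split it in the proportions of the model, up to a relative error $\eta/10$. For each cluster this has probability far below $\alpha^h$. By Markov's inequality we can therefore fix the images so that the adjacencies hold, no position is spoiled, and the shrubs whose roots are routed to spoiled clusters have mass far below $\kappa/K$.

Merge cells by forgetting the sets $N(s)$ of non-heavy seeds. Identify the merged cells with the corresponding vertex sets, arbitrarily in spoiled clusters. Each is at least an $\alpha^h/2$ fraction of its cluster, so adjacent cells form regular pairs. Give each shrub a random route according to the assignment. As $\beta$ is tiny, we may assume that no cell is filled beyond a $1-\eta/2$ fraction. Set aside an $\eta/4$ fraction of each cell as its *reserve*.

We embed from the top. For a position $p$, let $p^*$ be the cell of $p$ that lies in $N(s)$ for all heavy $s$ at adjacent positions. A non-heavy seed at $p$ goes to a vertex in the reserve of $p^*$ that is adjacent to the image of its parent and satisfies the following.

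- It is typical to the reserve of $q^*$ for every adjacent position $q$.
- It is typical to the reserve of the first cell on the route of the link below it, if there is one.
- It is typical to the reserves of the first cells on the routes of all but a tiny fraction, by mass, of its other shrubs.

Almost all vertices qualify, the last point following from Markov's inequality. We discard the shrubs excepted there, and the shrubs of heavy seeds that are rooted in spoiled clusters.

The roots of shrubs of non-heavy seeds go to the reserves, which remain almost untouched since $\omega_{i+1}\ll\beta$. Each shrub is embedded in one go along its route, every vertex being chosen typical to the unused parts of the cells meant for its children. In a link with route $(a,b,c)$, the parent of the lower seed goes to $a$ and is chosen typical to the reserve meant for that seed. Finally we embed the discarded shrubs and $T-T'$ in $Z$. The leaves of $T$ adjacent to the seed on $v$ go last, to unused neighbours of $v$.

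If $T$ is bushy, embed the seed on $v$ or on a typical vertex of its position, and split the clusters by its neighbourhood. By the local lemma, some subset of $V(G)\setminus Z$ contains at most half of each cell and more than $m/3$ neighbours of every vertex. Embed the trunk there; this is the fixed load. Then embed the shrubs in $G^*$ as above.

Whenever a vertex of $T$ lies on an open vertex $u$ and has children in a sink, move all its descendants to an untouched fan at $u$, working from the top. At most $m/n_0$ open vertices have no untouched fan, and their descendants go to $Z$. ∎

Call the model *closed* if there is a set $B$ of clusters within distance $1$ of $A$, with $|B|\le1+\zeta$, such that each cluster of $B$ has degree at most $\zeta$ outside $A$, and all but weight $\zeta$ of $A$ has degree at most $\zeta$ outside $B$. By Markov's inequality and Lemma 4.1, the model is not closed. In particular,

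$$\text{more than weight }\zeta/2\text{ of }A\text{ has degree above }\zeta/2\text{ outside }A.\tag{1}$$

It remains to find a feasible placement. All our placements will use $O(1/\eta)$ positions. When we are told to put a minor seed at $v$, we place it like the other seeds of its class, at a negligible cost of $\beta$.

### 4.4 Plans

Put
$$d=\tfrac23+\tfrac\varepsilon2,\qquad M=1+3\eta,\qquad g=M-d.$$
Then $g<\frac13-\frac\varepsilon3$ and $d-g>\frac13+\frac\varepsilon2$.

Fix a placement and a set $E_0$ of cells of weight $d$. A *plan* is a fractional assignment of routes in which some of the loads are *charged*. All loads on $E_0$, and any fixed load, must be charged, and the charged load on a cell may not exceed its weight. The *gain* is the charged load outside $E_0$, plus any unrouted leaves at $v$. Parts of the tree that we do not mention are routed outside $E_0$ and left uncharged. This is possible because all degrees exceed $d$.

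**Lemma 4.4.** *If for every $E_0$ some plan gains at least $g-2\eta$, then the placement is feasible.*

**Proof.** Otherwise, by Farkas' lemma, there are prices $w(c)\ge0$ under which every routing costs more than $W/(1+\eta)$, where $W=\sum w(c)|c|$. Let $E_0$ be the most expensive set of weight $d$, and let $w_0$ be the least price in it. Routing outside $E_0$ costs at most $w_0$. A plan with charged load $\ell$ and gain at least $g-2\eta$ costs at most
$$w_0+\sum_c(w(c)-w_0)\ell(c)\le w_0+W-w_0d-w_0(g-2\eta)=W-\eta w_0.$$
But $\min\{w_0,W-\eta w_0\}\le W/(1+\eta)$. Unrouted leaves reduce the mass by what they add to the gain, and the cost of a fixed load is subtracted from both sides. ∎

So for every placement there is an $E_0$ for which all plans gain less than $g-2\eta$. We use three tools to contradict this.

A set $E$ of cells *crowds* a cluster $p$ if it contains at least a $\rho(p,c)$ fraction of every cluster $c$. If $|E|<M$, then

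$$E\text{ cannot crowd both }p\text{ and }q\text{ if }\deg(p,C)\ge g\text{ and }\deg(q,C)=0\text{ for some }C.\tag{2}$$

**Lemma 4.5.** *Suppose part of a plan is given, and its load on $E_0$ is at most its gain. Complete it, putting only roots in $E_0$, so as to maximise the gain and then minimise the load on $E_0$. Suppose the gain is below $g$. Let $E$ consist of $E_0$ and the fully charged cells, so that $|E|<M$. Then each remaining shrub of a seed $s$ at $p$ gains at least*

1. *its odd mass, if $p$ is not crowded;*
2. *its even mass, if $p$ has degree at least $g$ into uncrowded clusters;*
3. *its whole mass, if $N(s)\setminus E$ meets an uncrowded cluster.*

**Proof.** A shrub with its root in $E_0$ gains at least one vertex, or we could reroute it. So less than weight $g$ of $E_0$ is fully charged. If a shrub gained less than claimed, we could move a small fraction of it to a better route. In case 1 use $(a,b,a)$ with $a\notin E$. In case 3 use $(a,b,a)$ with $a,b\notin E$. In case 2 take $a$ in an uncrowded cluster, outside $E_0$ or not fully charged, and take $b\notin E$. ∎

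The second tool is a flow. A set of shrubs of a seed $s$, with odd mass $o$ and even mass $e$, may make one of the following *demands*.

- A *near* demand has size $o$. It is met by charging odd parts to $N(s)\setminus E_0$.
- A *far* demand has size $e$. It is met by charging even parts outside $E_0$. The roots act as *connectors* in $N(s)$ and are charged only in $E_0$.
- A *flexible* demand has size $\min\{o,e\}$. It is met by any mixture of these two ways.
- A *deep* demand is made by shrubs whose odd part, without the root, is larger than their even part. The roots are put uncharged on a cell $a\in N(s)\setminus E_0$, and the rest makes a far demand from $a$, with the even part as connectors.

A pair $(E,S)$ of sets of cells *blocks* a near demand if $N(s)\subseteq E$. It blocks a far demand if all cells adjacent to $N(s)\setminus S$ lie in $E$, and a flexible demand if both hold.

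**Lemma 4.6.** *Let $E_1\supseteq E_0$, where $E_1\setminus E_0$ is already fully charged and nothing else is. For any demands, some $E\supseteq E_1$ and $S\subseteq E_0$ have the property that a plan gains at least*
$$|E|+|S|+(\text{total size of the unblocked demands})-d.$$

**Proof.** Let flow run from each demand to cells outside $E_1$, directly or through a connector as its type allows. Give the target cells, and the connectors in $E_0$, their weights as capacities. A flow yields a plan, since connector loads are at most the flow that they carry. A minimum cut gives $E$ and $S$. ∎

When the displayed quantity is below $g$, we call $(E,S)$ a *cage*. Then $|E|+|S|<M$.

A *trap* at a cluster $p$, or at $p=v$, is a nonempty set $C\subseteq N(p)$ such that $|N(C)|+\deg(p)-\deg(p,C)<M$. Then

$$|C|\ge\deg(p,C)>|N(C)|-g.\tag{3}$$

We call $p$ *expanding* if it has no trap. No cage blocks a far demand from an expanding position, as the clusters meeting $N(s)\setminus S$ would form a trap.

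**Lemma 4.7.** *Let some seeds at $p$ have even mass $e$, and let $r$ be the mass of the roots of their non-leaf shrubs. Let $0<\varphi\le1$, and let $E_1$ be as above. Either a $\varphi$ fraction of these shrubs can have their even parts charged outside $E_1$, or some $C\subseteq N(p)$ satisfies*
$$s:=\deg(p)-\deg(p,C)<\varphi r\quad\text{and}\quad|N(C)|+s<|E_1|+\varphi e.$$

**Proof.** Route all these shrubs in the same proportions, and spread the roots of a seed that are sent to a cluster evenly over its neighbourhood there. A cluster $c$ can then carry flow $(e/r)\rho(p,c)|c|$. If the maximum flow is below $\varphi e$, let $C$ consist of the neighbours of $p$ that are not in a minimum cut. ∎

In the bushy case the same holds with $s<2\varphi r+\eta$, and with an extra $s$ allowed in the second inequality.

### 4.5 Seeds with Much Mass

Let $B$ be the set of clusters adjacent to $A$ with degree at most $\eta''$ outside $A$. Call $v$ *tight* if all but weight $\eta''$ of $A$ has degree at most $\eta''$ outside $B$.

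**Lemma 4.8.** *If $v$ is tight, then every cluster of $B$ is expanding. Moreover, far or deep demands from a cluster of $B$ with total size at least $g$ and connector mass at most $\eta'$ can gain $g$, even in the bushy case.*

**Proof.** The model is not closed, so $|B|>1+\zeta$. Any two clusters of $B$ have common neighbourhood of weight above $1/3$. So all of $B$ can be reached, even after connectors of weight $g$ are excluded. ∎

**Lemma 4.9.** *Every seed $z$ has $o_z<g+\varepsilon/20$.*

**Proof.** Otherwise put $z$ at $v$. It suffices to gain $4\eta$ by leaves, or to charge $4\eta$ outside $A$ using shrubs of mass $O(\eta/\eta')$. For then the remaining odd mass either gains $g$ or fills $A\setminus E_0$, and $|A|+4\eta\ge M$.

So we may assume that $z$ has less than $4\eta$ in leaves. If $e_z\ge\eta'$, then (1) lets us charge even parts outside $A$. If $e_z<\eta'$, the shrubs can make deep demands of total size $g$. If $v$ is not tight, we charge $4\eta$ outside $A$ along routes $(a,b,c)$ with $b\notin B$. If $v$ is tight, we instead place $z$ at a cluster of $A$ with almost all its neighbours in $B$, and use Lemma 4.8. ∎

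**Lemma 4.10.** *Suppose the seeds of one colour class have even mass at least $g$, and let $z$ be a seed at $v$. Let $D$ be the sum, over the shrubs of $z$, of the larger of their odd and even masses. In the bushy case, let $D$ be half their mass instead. Then for every $E_0$ these shrubs can gain $\min\{g,D-\varepsilon/10\}$, with load on $E_0$ at most this gain.*

**Proof.** Put $\lambda=2$ in the bushy case and $\lambda=1$ otherwise. The shrubs whose even part is no larger than their odd part make a near demand; let $o_1$ be their odd mass. The others have root mass $r$ and even mass $kr$, with $k\ge2$. A $1/\lambda$ fraction of them makes a far demand, and the rest a near demand. Scale all demands by $1-\varepsilon/20$.

Routing in equal proportions, each unit of connector carries at least $k/\lambda$. If the lemma fails, a minimum cut gives $E$ and $S$ with $|S|\le(1-\varepsilon/20)r$ and

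$$|E|+(k/\lambda)|S|+(\text{unblocked demands})<d+\min\{g,D-\varepsilon/10\}.\tag{4}$$

The far demand is blocked. Otherwise the near one is, so $A\subseteq E$ and the far demand is below $4\eta$. Lemma 4.9 then gives $D-\varepsilon/10<g-4\eta\le|E|-d$, contradicting (4).

So the set $C$ of clusters meeting $A\setminus S$ has $N(C)\subseteq E$. If $A\subseteq E$ or $C\subseteq N(C)$, then (4) gives $|S|<8\eta$ and $|E\setminus A|<12\eta$, contrary to (1). Hence there is $i\in C\setminus N(C)$, and $|N(C)|<M-(1-\varepsilon/20)o_1$.

We now find a feasible placement that does not use $v$. Let $Q$ be the class in the hypothesis, and let $\tau$ be the minimum of $1/3$ and the mass of the other class. Every non-leaf shrub meets both classes, so $r\le\tau$.

*Suppose $\tau<\eta'$.* Place the seeds of $Q$ at any $i'\in C$. As this is not feasible, Lemma 4.7 gives $C'\subseteq N(i')$ with $\deg(i')-\deg(i',C')<3\eta'$ and $|N(C')|<M+3\eta'$. Since $|N(C)\setminus C'|<d$, we have $C\subseteq N(C')$, and so $C'\subseteq B$. Thus $v$ is tight, and Lemma 4.8 gives a feasible placement.

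*Suppose $\tau\ge\eta'$.* Then $|C|+\tau\ge M$. Put $J=N(i)$, which is disjoint from $C$. Place the seeds of $Q$ at $i$, and the others at some $j\in J$ with $\deg(j,C)\ge1/3$. Such a $j$ exists by averaging, because each cluster of $C$ sees more than half of the neighbourhood of $i$.

Given $E_0$, fill $C\setminus E_0$ with even parts from $Q$, charging all their roots in $J$. Each target has connectors of weight above $g+o_1$. These cannot run out before we have gained $g$. For $\lambda=1$ this is clear. For $\lambda=2$ we would have used roots of mass $(g+o_1)/2$, and all but mass $o_1$ of them gain at least two vertices each.

If $C\setminus E_0$ becomes full, charge further vertices of the other class to $J$ until $J$ has load $\tau$. There is room, since every cluster of $C$ has degree above $1/3$ into $J$, and $\deg(j,C)\ge\tau$ provides any connectors needed. Now $E_0$ and the charged load together occupy weight at least $|C|+\tau\ge M$, so we have gained $g$. ∎

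If $T$ is bushy, its shrubs have mass above $2/3$, so Lemma 4.9 gives $e_z>g$. Lemma 4.10 then gives a feasible placement. (In the last two proofs the seed was never placed at an open cluster or a sink.) **So from now on $T$ is not bushy.** The same two lemmas show that

$$o_z,\ e_z<\tfrac13-\tfrac\varepsilon3\quad\text{for every seed }z.\tag{5}$$

### 4.6 Cuts and Traps

**Lemma 4.11.** *Let $C,O$ be disjoint sets of clusters with no edges between them. Suppose each of their clusters within distance $20$ of $A$ has degree at least $g$ into its own set. Let $b$ be $v$ or a cluster within distance $12$ of $A$. Then $\deg(b,C)$ and $\deg(b,O)$ cannot both be positive with sum at least $d-g$.*

**Proof.** Suppose they are, and place the centroid $z$ at $b$. By (5), $\deg z<|T'|/3$, and the boundedly many branches rooted at seeds have mass above $1/3$. So Lemma 2.1 splits the branches into families $F,F'$, each of mass at least $g$, whose roots fit into $N(z)\cap C$ and $N(z)\cap O$ respectively. Place the seeds of $F$ on an edge of $C$, and those of $F'$ on an edge of $O$.

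Given $E_0$, consider plans with only roots in $E_0$, in which the roots of the non-leaf shrubs of $z$ are charged in $C$ or $O$ according to their family. Maximise the gain. Subject to this, maximise the gain of $F$ in $C$ plus that of $F'$ in $O$, and then minimise the load on $E_0$. Suppose the gain is below $g$, and define $E$ as in Lemma 4.5.

Suppose first that a cluster of $C$ is crowded. Then $E_0$ and the charged load occupy less than weight $g$ of $O$. So routes can always continue in $O\setminus E$, and by optimality all of $F'$, apart from the roots of shrubs of $z$, is charged in $O\setminus E_0$. If the leaves of $z$ in $F'$ are charged there too, then $F'$ occupies weight at least $g$ of $O$, a contradiction.

If they are not, then $N(z)\cap O\subseteq E$. Moreover no vertex of $F'$ other than the roots at $z$ is charged in this set, since we could move it and put a leaf in its place. As $N(z)\cap O$ is large enough for all these roots, weight $g$ of $O$ is again occupied. The same argument applies if a cluster of $O$ is crowded.

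So no cluster of $C\cup O$ is crowded. Each non-leaf shrub of $z$ then gains its even mass, so the load on $E_0$ is at most the gain. As in Lemma 4.5, every shrub of another seed gains at least half its mass. By (5) the gain is at least $(1-o_z-e_z)/2+e_z>g$. ∎

Taking $b=v$ shows that $A$ lies in one component of the model, and we discard the others.

Next, every trap $C$ at $v$, or at a cluster within distance $10$ of $A$, satisfies $C\not\subseteq N(C)$. Otherwise $|N(C)\setminus C|<g$ by (3). Let $O$ be the complement of $N(C)$. If some cluster of $N(C)$ has a neighbour in $O$, Lemma 4.11 applies to it. If none has, then $A\subseteq N(C)$, contrary to (1).

**Lemma 4.12.** *Let $C$ be such a trap, at $p$. Put $I=C\setminus N(C)$ and $I'=\{u:\deg(u,I)\ge g\}$. Then $\deg(p,I)\ge g$, and some $c\in I$ has $\deg(c,I')\ge g$. No set of weight below $M$ crowds clusters in both $I$ and $I'$.*

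**Proof.** The set $J=N(I)$ lies in $N(C)\setminus C$. So (3) gives $|I|\ge\deg(p,I)>|J|-g\ge g$. The last assertion follows from (2).

Let $y=|J\setminus I'|$, and suppose there is no such $c$. Counting the edges at $I$ gives $d|I|\le g|I|+gy$, so $y>|I|$. It also gives $d|I|\le|I|(|J|-y)+gy$. Hence $|I|-g\le|J|-d$, contradicting $|I|>|J|-g$. ∎

Take $x=p$, or any neighbour of $c$ in $I'$ if $p=v$. We call the edge $xc$ a *base*. Lemmas 4.5 and 4.12 give the following.

> **(B)** If the seeds of one class are at $x$ and the others at $c$, then in Lemma 4.5 each remaining shrub gains at least its mass in one colour class, the same class for all shrubs.

Also, no cage blocks a flexible demand of a seed $s$ within distance $10$ of $A$. Indeed, the clusters meeting $N(s)\setminus S$ would form a trap, and $E$ would crowd both the position of $s$ and a cluster of $I$.

### 4.7 Cherries

For clusters $y,y'$ put
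$$u(y,y')=\sum_c\big(1-(1-\rho(y,c))(1-\rho(y',c))\big)|c|.$$
This is the weight of $N(s)\cup N(s')$ for seeds at $y$ and $y'$. Call $y,y'$ *close* if $u(y,y')<M$. Then their *codegree* $\sum_c\rho(y,c)\rho(y',c)|c|$ exceeds $\deg(y)-g$. A *cherry* is a walk $(y,x,y')$ whose ends are not close; we allow $y=y'$.

**Lemma 4.13.** *Let $(y,x,y')$ be a cherry with $x$ within distance $6$ of $A$, and let $u(y,y')\ge M+\chi$ with $\chi\ge0$. Let each seed $j$ of one class make a near demand of size $n_j$, and let the seeds of the other class, placed at $x$, make demands of total size $w$.*

*(a) Suppose further shrubs make demands of total size $f$ that no cage blocks. Then $f+\sum n_j<g$, or for some $j$,*
$$2f+\sum_{i\ne j}n_i+\min\{g+\chi,w\}<2g.$$

*(b) If $n_j=o_j$ for all $j$, then for some $j$,*
$$\sum_{i\ne j}o_i+\min\{o_j,e_j\}+\min\{g,w\}<2g.$$

**Proof.** (a) Suppose $f+\sum n_j\ge g$. Start with the first class at $y$, and move its seeds to $y'$ one at a time. If $y=y'$, a move replaces $N(s)$ by an independent copy. Each placement has a cage. The cage blocks some near demand of the first class, but not demands at both $y$ and $y'$. So for some seed $j$, the cage $(E,S)$ before its move blocks at $y$, and the cage $(E',S')$ after its move blocks at $y'$.

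Then $|E\cup E'|\ge M+\chi$, and each $n_i$ with $i\ne j$ is unblocked in one of the two cages. If some demand at $x$ is blocked in both, then $|E\cap E'|\ge d$. (For a far demand, use a connector outside $S\cup S'$.) In that case $|E|+|E'|\ge2d+g+\chi$. Otherwise every demand at $x$ is unblocked in one of the cages, and $|E|+|E'|\ge2d$. Adding the two cage inequalities gives the result.

(b) Before moving a seed $j$, insert a step in which it makes a flexible demand instead. If some cage blocks no near demand of the first class, the inequality is immediate. Otherwise argue as in (a). In one of the two relevant steps the flexible demand of $j$ is present, and it is not blocked. ∎

The next fact lets us place seeds one at a time.

**Lemma 4.14.** *Let $x$ be close to every cluster of a set $U$. Suppose the cells of $U$ have unused capacity $R$ in total, determined by the seeds placed so far. Then for some $b\in N(x)$, each new seed at $b$ has unused capacity at least $(1+\varepsilon)R/2$ in its neighbourhood.*

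**Proof.** Choose $b$ with probability $\rho(x,b)|b|/\deg(x)$. For each $c\in U$, the mean of $\rho(b,c)$ is at least $1-g/d\ge(1+\varepsilon)/2$. Now use independence. ∎

**Lemma 4.15.** *There is a base.*

**Proof.** Otherwise $v$ and all clusters within distance $3$ of $A$ are expanding. Let $L$ be the total mass of the leaves of seeds. Every other shrub can make a far or deep demand of at least a third of its mass. These demands are never blocked, and they total $f\ge(1-L)/3$. Let the leaves make near demands.

Let $L_P\ge L_Q$ be the leaf masses at the two classes $P,Q$ of seeds, and let $a$ be the largest leaf mass at one seed. Then $a<L/3$, or else we put that seed at $v$. Fix $x\in A$. The set $U=N(N(x))$ has weight at least $M$. Let $M+\chi$ be the maximum of $u(x,y)$ over $y\in U$.

*Case 1: $\chi<0$.* Give each cell of $U$ capacity $\theta=(L+\eta/2)/M$ times its weight. Place $Q$ at $x$, spreading the leaves of each seed evenly over its neighbourhood; they fit as $L_Q/d\le\theta$. Put the seed of $P$ with the largest leaf mass $a_P$ at $v$.

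Divide the other seeds of $P$ into $O(1/\eta)$ groups, each of leaf mass at most $\max\{a_P,\eta/2\}$. When a group's turn comes, the unused capacity is at least twice its leaf mass. So Lemma 4.14 gives a position from which its leaves fit. Now the leaves blocked by any $(E,S)$ have mass at most $\theta|E|$. By Lemma 4.6 we gain at least $L-\theta d+f\ge g-2\eta$.

*Case 2: $\chi\ge0$, and $L_Q\le g$ or $\chi\ge a-1/6$.* We apply Lemma 4.13(a), moving $P$. We have $f+L_P\ge1/3$ and $2f+L-a\ge2/3$. If $\chi\ge a-1/6$, then also
$$2f+L_P-a+g+\chi\ge\tfrac23-\tfrac L6-\tfrac16+g\ge2g.$$
This is a contradiction.

*Case 3: $L_Q>g$ and $0\le\chi<a-1/6$.* Put $D=\deg(x)$. We claim that some $b\in N(x)$ has $u(x,b)\ge M-a$. We may assume $D<M$. Every cluster of $U$ has codegree at least $D-g-a+1/6\ge D-2a$ with $x$. So the mean of $u(x,b)-D$, for $b$ chosen as in Lemma 4.14, is at least
$$(M-D)(1-2a/D)\ge M-D-a,$$
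where we used $M-D\le D/2$. This proves the claim.

Put a seed with leaf mass $a$ at $v$, the rest of its class at $b$, and the other class at $x$. Each class has leaf mass above $g$, so a cage blocks near demands at both $x$ and $b$. Then $|E|+a\ge M$, a contradiction. ∎

### 4.8 Unbalanced Trees

Let $X$ be the smaller colour class, of mass $t$, and let $Y$ be the larger. By Lemma 4.15 and (B), we have $t<g$.

Let $z^*$ be the balance point. By (5) and Lemma 2.2, the branches at $z^*$ that are rooted at seeds split into $F_1$ and $F_2$ as follows. Counting the shrubs of $z^*$ with $F_1$, the masses satisfy

$$X(F_1)+Y(F_2)\ge\tfrac13-\eta\quad\text{and}\quad Y(F_1)+X(F_2)\ge\tfrac13-\eta.\tag{6}$$

**Lemma 4.16.** *Some cherry has its centre within distance $6$ of $A$.*

**Proof.** Suppose not. If $y$ is close to both $y'$ and $y''$, then $y'$ and $y''$ have a common neighbour, because $d>2g$. So for $x\in A$, the set $P_0=N(N(x))$ satisfies $N(N(P_0))=P_0$, and its clusters are pairwise close. The same holds for $P_1=N(P_0)$. The ends of a base are not close, so the model is bipartite with sides $P_0$ and $P_1$.

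If $A$ meets both sides, put $z^*$ at $v$. Root $F_1$ and the shrubs of $z^*$ on a side containing at least half of $A$, and root $F_2$ on the other. By (6), each side receives mass at most $2/3+\eta$. So we can route greedily, starting with the roots at $z^*$.

So let $A\subseteq P_0$. Let $z$ be a seed in $X$ whose shrubs have the largest root mass $a$, and let $\ell$ be its leaf mass. If $t+\ell\ge\eta'$, put $z$ at $v$ and let $U=A$. Otherwise $a<\eta'$. In that case we do not use $v$, and let $U$ be a side of weight above $1+\zeta$, which exists since the model is not closed.

Place the seeds of $Y$ at a cluster of $U$. Divide the remaining seeds of $X$ into $O(1/\eta)$ groups, each of root mass $w\le\max\{a,\eta\}$. Place the groups in turn by Lemma 4.14, with their roots in $U$. This is possible because the unused capacity is at least $w+a+t-2\eta$ in the first case, and at least $\zeta/2$ in the second.

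The rest of $Y$, apart from the leaves at $v$, fits into the capacity left in $U$, and we assign it there arbitrarily. Each part of a shrub that lies in $X$ then has to go to a neighbourhood or common neighbourhood in the other side. These have weight above $d-g>t+\varepsilon/2$, so the placement is feasible. ∎

Write $o,e$ for the odd and even masses of the seeds in $Y$, and $o_X,e_X$ for those of the seeds in $X$. Thus $t=o+e_X$. Apply Lemma 4.13(b), moving the seeds of $X$, with $w=\max\{o,e\}$. We obtain a seed $z\in X$ with
$$o_X-\max\{o_z-e_z,0\}+\min\{g,\max\{o,e\}\}<2g.$$

If $o_z>e_z$, then *using $z$* means putting it at $v$ and starting each plan by charging $\min\{o_z,g-4\eta\}$ of its odd mass to $A\setminus E_0$. We let $\sigma$ be this amount plus $e_X-e_z$. If $o_z\le e_z$, using $z$ has no effect, and we let $\sigma=e_X$. The four masses sum to $1$, and by Lemma 4.9 the truncation costs less than $\varepsilon/10$. Hence

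$$\sigma+\min\{o,e\}>\tfrac13\ \text{ if }e\le g,\qquad\sigma+o+e>2g\ \text{ if }e>g.\tag{7}$$

**Case 1: $e\le g$.** Use $z$, and place the seeds of $Y$ at some $x\in A$. If $x$ has a trap, place the other seeds at the other end of its base. By (B) we gain at least $\min\{\sigma+o,\ 1-t-\varepsilon/10\}\ge g$.

If $x$ is expanding, place the other seeds at a neighbour $b$ of $x$. If $b$ is expanding too, far demands bring the gain up to $\min\{g,\sigma+e\}=g$. If not, we first gain $e$ (or reach $g$) by Lemma 4.7. By Lemmas 4.5 and 4.12, the seeds at $b$ then add all their odd mass or all their even mass, and either suffices.

**Case 2: $e>g$.** No cluster within distance $10$ of $A$ is expanding, as we could otherwise place the seeds of $Y$ there. Put
$$\varphi=\max\Big\{0,\frac{g-\sigma-o}{e-o}\Big\},\qquad\varphi'=\frac{g-o}{e-o}.$$
Then $\varphi\le\varphi'<1$, and $\varphi+\varphi'\le1$ by (7).

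Let $x\in A$. Use $z$, place the seeds of $Y$ at $x$, and place the others at the other end of a base at $x$. Suppose that for every $E_0$, a $\varphi$ fraction of the shrubs at $x$ could have their even parts charged. Then (B) would give a gain of at least $\sigma+\varphi e+(1-\varphi)o\ge g$, or of almost all of $Y$. So $\varphi>0$, and Lemma 4.7 gives a trap $C$ at $x$ such that $U=N(C)$ satisfies
$$\deg(x)-\deg(x,C)<\varphi o,\qquad|U|<M-(1-\varphi)o.$$

Let $xc$, $I$ and $I'$ be given by Lemma 4.12 for this trap. Repeat the argument without $z$, with $Y$ at $c$, $X$ at $x$, and the fraction $\varphi'$. We obtain a trap $C'$ at $c$ such that $U'=N(C')$ satisfies
$$\deg(c)-\deg(c,C')<\varphi'o,\qquad|U'|<M-(1-\varphi')o.$$
We have $C'\subseteq U$, and $\varphi+\varphi'\le1$ gives $|U\setminus C'|<g$. So every cluster of $C$ has a neighbour in $C'$, that is, $C\subseteq U'$. In the same way $|U'\setminus C|<g$.

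We can choose $x$ so that $A\not\subseteq U$. Indeed, $A\subseteq U$ implies $o<8\eta$, since $\varphi\le1/2$, and it implies $C\subseteq B$. If this happened for every $x\in A$, then $v$ would be tight, and Lemma 4.8 would give an expanding cluster.

Let $O$ and $O'$ be the complements of $U$ and $U'$. Clusters of $O$ have no neighbours in $C$, and so have degree above $g$ into $O'$. Likewise, clusters of $O'$ have no neighbours in $C'$ and have degree above $g$ into $O$. Choose $x'\in A\cap O$ and a neighbour $c'\in O'$. Clusters of $I'$ have degree at least $g$ into $C$, and clusters of $I$ have degree at least $g$ into $C'$. By (2) and Lemma 4.12, no set of weight below $M$ crowds clusters in both members of any of the pairs

$$(I',O),\qquad(I,O'),\qquad(I,I').\tag{8}$$

Put $z^*$ at $v$. Of $F_1$ and $F_2$, now without the shrubs of $z^*$, let $F$ have the larger mass and let $F'$ be the other. Place the seeds of $F$ on $xc$ and those of $F'$ on $x'c'$, with the neighbours of $z^*$ at $x$ and $x'$. Given $E_0$, first route the shrubs of $z^*$ by Lemma 4.10. Up to $\varepsilon/10$, they gain at least their mass in either class, and at least half their total mass. Then apply Lemma 4.5.

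Each of the sets $I',I,O,O'$ serves one colour class of $F$ or $F'$, namely the class whose parents are placed in it. If no cluster of the set is crowded, the mass of that class is gained. The sets $I'$ and $O$ serve the same class, and $I$ and $O'$ serve the other. By (8) there are three possibilities.

- Neither set serving $Y$ has a crowded cluster. Then we gain at least $1-t-\varepsilon/10>g$.
- Both $I'$ and $O'$, or both $I$ and $O$, have no crowded cluster. Then we gain one class of $F$ and the opposite class of $F'$. With the shrubs of $z^*$, this is at least $g$ by (6).
- Both $O$ and $O'$ have crowded clusters. Then $E$ meets each of $C$ and $C'$ in weight below $g$. Lemma 4.5(3) shows that all of $F$ is gained, so the gain is at least $1/2-\varepsilon/10$.

In every case Lemma 4.4 gives a feasible placement, contrary to Lemma 4.3. This completes the proof of Theorem 1.2. ∎
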